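\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\re{\mathrm{e}}
\newcommand\ri{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\its}{\int_{\Sigma}}
\newcommand{\vep}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vac}{\phi_{(0)}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}

\title{\bf Doubly Periodic and Planar Vortices for the Full Non-Abelian Self-Dual Chern--Simons Equations}
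\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract.} We prove existence theorems for the relativistic non-Abelian self-dual Chern--Simons equations without the ansatz that confines the gauge field to a Cartan subalgebra. For every compact semisimple group, on a torus, on any other compact surface and in the plane, we determine exactly which holomorphic data carry vortices asymptotic to the principal embedding vacuum. They are those whose Higgs field is a principal nilpotent outside a finite set. On compact surfaces we also treat an arbitrary broken vacuum and an arbitrary matter representation, under a stability condition of Hitchin--Kobayashi type. It follows that, in rank at least two, one set of vortex points supports a continuum of doubly periodic solutions, and that the ``Type C'' solutions of Kao and Lee exist. For Chern--Simons levels of equal sign we also obtain the existence part of Gudnason's conjecture on the master equations.
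\end{quote}

\section{Introduction}

Self-dual vortices are among the few solitons of gauge theory that can be constructed with arbitrarily prescribed data. The model result is the theorem of Taubes \cite{taub} for the Abelian Higgs model, where the data are the zeros of the Higgs field. For the Abelian Chern--Simons model of Hong--Kim--Pac \cite{hkp} and Jackiw--Weinberg \cite{jw}, topological vortices in the plane were obtained in \cite{wang,spya}, and doubly periodic ones in \cite{caya,tar}.

The non-Abelian relativistic model is due to Lee \cite{lee} and Dunne \cite{dun1}. Its self-dual equations are matrix equations. They have been analyzed under an ansatz which places the gauge field in a Cartan subalgebra and turns them into a system of scalar equations. For that system, Yang \cite{yang} found the planar topological solutions. Nolasco--Tarantello \cite{nota} and Han--Tarantello \cite{hata} found multiple doubly periodic solutions for $SU(3)$ and for all groups of rank two, respectively. Higher rank is treated in \cite{haya,haly,hata2}, and non-topological and mixed solutions in \cite{alw,ckll}. The paper \cite{hata}, which is our starting point, ends by asking for stronger multiplicity results and for their relation to the vacua of the theory.

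The ansatz excludes every solution whose gauge field is not Abelian, and several questions from the physics literature concern just these solutions. Kao and Lee \cite{kale} divided the $SU(3)$ solutions into three types. The first two satisfy the ansatz, and the existence of the third, called Type C, was left open. Dunne \cite{dun2} classified the vacua by embeddings of $SU(2)$ and asked for information about the solutions of nonzero energy. For matter in the fundamental representation, Gudnason \cite{gud} conjectured that the so-called master equations have a unique solution for every moduli matrix; see \cite{etgu} for an index computation and \cite{hlty} for diagonal solutions. We know of no general existence theorem for the unreduced equations.

Our purpose is to prove such a theorem, for any compact gauge group and any representation. The prescribed zeros are replaced by an orbit of the complex gauge group, as in the Hitchin--Kobayashi correspondence for Yang--Mills--Higgs vortices \cite{brad,mun,vewo}.

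That correspondence rests on the convexity of an action functional. The Chern--Simons action is not convex, and on a compact surface it is in general unbounded below. Following the strategy of \cite{caya,nota,hata}, we minimize it under an inequality constraint and show that the constraint is not active. Our constraint says that the Higgs field is close to the chosen vacuum on average. The vacuum determines a parabolic subgroup, and the action splits accordingly. The Levi factor is controlled by an adaptation of Simpson's argument \cite{sim}. The action is not coercive along the unipotent factor, and there we prove an infinite-dimensional version of the Kostant--Rosenlicht theorem \cite{ros} that unipotent orbits are closed. We also borrow Donaldson's functional \cite{don} and the description of the critical points of the moment map due to Kirwan and Ness \cite{kir,ness}. Direct methods for related functionals appear in \cite{hlt,jms}.

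\section{The full self-dual system and statement of the main results}

Let $G\subset U(\ell)$ be a compact connected group and $G^c$ its complexification. Let $\fg$ be the Lie algebra of $G^c$ and $\fm=\{\xi\in\fg:\xi^\dagger=\xi\}$. We fix an invariant symmetric complex bilinear form $(\cdot,\cdot)$ on $\fg$, positive definite on $\fm$, and put $\langle\xi,\eta\rangle=(\xi,\eta^\dagger)$. This form encodes the Chern--Simons levels.

The domain $\Sigma$ is either the Euclidean plane or a compact connected Riemann surface with a conformal metric. Doubly periodic fields with 't~Hooft boundary conditions correspond to a $G$-bundle over a flat torus. For a connection $A$ we write
\[
D_j=\partial_j+A_j,\qquad D_\pm=D_1\pm\ri D_2,\qquad B=\ri F_{12}=\tfrac12[D_-,D_+]\in\fm .
\]
On a curved surface, $D_+$ is a multiple of $\bar\partial_A$ and $-D_-$ is its adjoint. Local identities may be checked in isothermal coordinates. All fields are smooth unless stated otherwise.

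In the model of \cite{dun1,kale}, $G$ is semisimple, the Higgs field $\phi$ takes values in $\fg$, and the potential is $\kappa^{-2}|[[\phi,\phi^\dagger],\phi]-v^2\phi|^2$. Saturation of the Bogomol'nyi bound determines $D_0\phi$. After using the Gauss law, replacing $\phi$ by $v\phi$ and setting $\lambda=2v^4/\kappa^2$, one is left with
\be\label{dunne}
D_+\phi=0,\qquad B=\lambda\big[\phi-[[\phi,\phi^\dagger],\phi],\phi^\dagger\big].
\ee
The usual ansatz is
\be\label{ansatz}
A_j=\ri\sum_{a=1}^rA_j^aH_a,\qquad \phi=\sum_{a=1}^r\phi^aE_a,
\ee
where the $H_a$ span a Cartan subalgebra and the $E_a$ are simple root vectors. We shall not impose it.

More generally, let $\phi$ take values in a finite-dimensional unitary representation $V$ of $G$. For $w\in V$ define $\mu(w),\nu(w)\in\fm$ by
\[
(\mu(w),s)=\langle sw,w\rangle,\qquad (\nu(w),s)=\RE\langle\mu(w)w-w,sw\rangle,\qquad s\in\fm .
\]
The self-dual equations and the energy density of their solutions are
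\be\label{sd}
D_+\phi=0,\qquad B+\lambda\nu(\phi)=0,
\ee
\[
\mathcal E=|D_1\phi|^2+|D_2\phi|^2+\lambda|\mu(\phi)\phi-\phi|^2 .
\]
For $V=\fg$ we have $\mu(\phi)=[\phi,\phi^\dagger]$, and \eqref{sd} is \eqref{dunne} by the Jacobi identity.

A \emph{vacuum} is a vector $\vac$ with $\mu(\vac)\vac=\vac$. It is \emph{completely broken} if its stabilizer in $G$ is finite. For $V=\fg$, the vacua are nilpotent and each nilpotent $G^c$-orbit contains exactly one $G$-orbit of vacua. The \emph{principal embedding vacuum} is the one in the principal (regular) nilpotent orbit. It is completely broken.

A \emph{holomorphic pair} is a solution $(A,\phi)$ of $D_+\phi=0$. A $G^c$-valued gauge transformation $g$ acts on such pairs by $g\cdot(A,\phi)=(A^g,g\phi)$, where $A^g$ is the $G$-connection with $D_+^g=gD_+g^{-1}$. We call the orbit of a pair its \emph{class}. In the Abelian model a class with $\phi\not\equiv0$ is the same thing as a set of vortex points with multiplicities. So the non-Abelian vortex problem is to decide which classes contain solutions.

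\begin{theorem}\label{th1}
Let $G$ be semisimple, $V=\fg$, and let $\vac\ne0$ be a vacuum. For a holomorphic pair $(A,\phi)$ consider the following two properties.

(a) $\phi(x)\in G^c\vac$ for all but finitely many $x\in\Sigma$.

(b) For compact $\Sigma$: for all large $\lambda$ the class of $(A,\phi)$ contains a solution $(A_\lambda,\phi_\lambda)$ of \eqref{dunne}, and $\dist(\phi_\lambda,G\vac)\to0$ in $L^p(\Sigma)$, $1\le p<\infty$, as $\lambda\to\infty$. For $\Sigma=\mathbb R^2$: for all $\lambda>0$ the class contains a solution of finite energy with $\dist(\phi_\lambda(x),G\vac)\to0$ as $|x|\to\infty$.

Then:

(i) for the principal embedding vacuum, (a) and (b) are equivalent;

(ii) for every completely broken vacuum, (a) implies (b);

(iii) for an arbitrary vacuum and compact $\Sigma$, (a) implies (b) if the pair is stable in the sense defined below.
\end{theorem}

In case (i), the Higgs field lies in a canonical bundle of Borel subalgebras. We call the zeros of its simple root components the \emph{vortex points}. For \eqref{ansatz} these are the zeros of the $\phi^a$.

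\begin{corollary}\label{co1}
1. Let $G$ be simple, with trivial center and rank $r\ge2$. Let $Z_1,\dots,Z_r$ be nonempty finite sets of points, with multiplicities, on a flat torus. For all large $\lambda$, equations \eqref{dunne} have a continuum of pairwise gauge inequivalent solutions with these vortex points. None of them is gauge equivalent to a field of the form \eqref{ansatz}, and they approach the principal embedding vacuum as $\lambda\to\infty$.

2. For $G=SU(3)$ and every $\lambda>0$, equations \eqref{dunne} have a planar solution of finite energy with $\Tr(\phi^\dagger\phi^2)\not\equiv0$, that is, a solution of Type C in the sense of \cite{kale}.
\end{corollary}

We now turn to a general representation. Fix a vacuum $\vac\neq0$ and put $H=\mu(\vac)$, so that $|H|^2=\langle H\vac,\vac\rangle=|\vac|^2$. Let $\fg_a$ and $V_a$ be the eigenspaces of $H$ with eigenvalue $a$. We write $V_{\ge1}$, $\fg_{>0}$ and so on for their sums, and $w_1$ for the $V_1$-component of $w$. Let $L$, $P_+$ and $P=LP_+$ be the connected subgroups of $G^c$ with Lie algebras $\fg_0$, $\fg_{>0}$ and $\fg_{\ge0}$. Put
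\[
G_0=G\cap L,\qquad \fm_0=\fm\cap\fg_0,\qquad \cV=\{w\in V_1:\mu(w)=H\}.
\]
The set $\cV$ is compact, contains $\vac$, and consists of vacua.

A holomorphic pair is \emph{adapted to $H$} if we are given a reduction of the bundle to $G_0$ for which
\be\label{adapt}
D_+=D_+^0+\beta,\qquad \beta\in\fg_{>0},\qquad \phi\in V_{\ge1},
\ee
where $D^0$ is a $G_0$-connection. Its magnetic field is denoted by $B^0$. The condition on $D_+$ describes a holomorphic reduction to $P$. We call $(D^0,\phi_1)$ the \emph{graded pair}. An adapted pair is \emph{of type $H$} if the closure of $P\phi(x)$ meets $\cV$ for almost every $x$. We shall see that (a) makes a pair of type $H$ in a canonical way.

A \emph{filtration} is an $\fm_0$-valued section $\sigma$ such that, at each point, $D_+^0\sigma$ lies in the sum of the negative eigenspaces of $\ad\sigma$, and $\phi_1$ lies in the sum of the nonpositive eigenspaces of $\sigma$. Since $D^0_+\sigma\in[\sigma,\fg_0]$, the real functions $(H,\sigma)$ and $\Tr\sigma^j$ (in any representation) are holomorphic. So $(H,\sigma)$ and the eigenvalues of $\sigma$ are constant. We set
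\[
\deg\sigma=\its(B^0,\sigma)+\frac12\its\big\langle|\ad\sigma|^{-1}D^0_+\sigma,D^0_+\sigma\big\rangle .
\]
For example, for the trace form, minus the projection onto a holomorphic subbundle $\mathsf F$ has degree $-2\pi\deg\mathsf F$.

Let $\fz$ be the space of constants $\theta\in\fm_0$ that are central in $\fg_0$ and satisfy $\theta\phi=0$ and $[\theta,\beta]=0$. A pair of type $H$ on a compact surface is \emph{stable} if $\deg\theta=0$ for $\theta\in\fz$, and $\deg\sigma>0$ for every filtration $\sigma\notin\fz$ with $(H,\sigma)=0$.

\begin{theorem}\label{th2}
Let $\Sigma$ be compact and let $(A,\phi)$ be a pair of type $H$.

1. The Higgs field of every solution of \eqref{sd} in its class has norm at most $|\vac|$.

2. The class contains no solution if $\lambda|\Sigma|<c\its(B^0,H)$, where $c>0$ depends neither on $\Sigma$ nor on the pair.

3. If the pair is stable, there is $\lambda_0$ such that for $\lambda>\lambda_0$ its class contains a solution $(A_\lambda,\phi_\lambda)$. Moreover $\dist(\phi_\lambda,G\cV)\to0$ in $L^p(\Sigma)$, $1\le p<\infty$, as $\lambda\to\infty$.

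4. If all vacua in $\cV$ are completely broken, then every pair of type $H$ is stable.
\end{theorem}

\begin{remark}\rm
As an example with an unbroken non-Abelian symmetry, take $G=SU(2n)$, a bundle $\mathsf E_1\oplus\mathsf E_2$ with summands of rank $n$, and a generically invertible $\phi:\mathsf E_2\to\mathsf E_1$. Stability means that $\deg\mathsf F_1+\deg\mathsf F_2<0$ for all proper nonzero subbundles $\mathsf F_i\subset\mathsf E_i$ of equal rank with $\phi\mathsf F_2\subset\mathsf F_1$. This holds if $\mathsf E_1$ and $\mathsf E_2$ are stable.

Also, every nonzero vacuum of \eqref{dunne} is completely broken for a semisimple subgroup, namely the derived group of the centralizer of a maximal torus of its stabilizer. Theorem \ref{th1}(ii), applied to that subgroup, gives vortices in each such vacuum.
\end{remark}

In the plane we use the coordinate $z=x_1+\ri x_2$.

\begin{theorem}\label{th3}
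Let $\vac\neq0$ be completely broken and let $\phi:\mathbb C\to V_{\ge1}$ be entire. Suppose that for some $R>0$ and $q\in\mathbb N$ there are holomorphic maps $n_*:\{|z|>R\}\to P_+$ and $l:\{0<|\zeta|<R^{-1/q}\}\to L$ with
\be\label{infty}
n_*\phi=\phi_1,\qquad \lim_{\zeta\to0}l(\zeta)\phi_1(\zeta^{-q})=\vac .
\ee
Then for every $\lambda>0$ the class of $(0,\phi)$ contains a solution of \eqref{sd} of finite energy, with $|\phi_\lambda|\le|\vac|$ and $\dist(\phi_\lambda(z),G\vac)\to0$ as $z\to\infty$.
\end{theorem}

The models of \cite{gud} have $G=U(1)\cdot G'\subset U(N)$ acting on $N\times N_f$ matrices, with $G'=SU(N)$, $SO(N)$ or $USp(N)$. When the two levels have the same sign, their self-dual equations are \eqref{sd} after a rescaling. The master equation for a \emph{moduli matrix} $\phi(z)$ is \eqref{sd} restricted to the class of $(0,\phi)$. For $SU(N)$, a moduli matrix is a polynomial matrix of generic rank $N$. In the other two cases $N_f=N$, and it is a polynomial matrix with $\phi^TJ\phi=z^jJ+O(z^{j-1})$ for some $j$, where $J=\pm J^T$ is the invariant tensor. There is a number $\rho>0$ such that the matrices with $ww^\dagger=\rho^2\mathbf 1$ are vacua.

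\begin{corollary}\label{co2}
For levels of equal sign, the master equation has a solution for every moduli matrix and every $\lambda>0$. It satisfies $\phi_\lambda\phi_\lambda^\dagger\to\rho^2\mathbf 1$ at infinity. Its energy is $2\pi\rho^2d$, where $d$ is the largest degree of an $N\times N$ minor of the moduli matrix.
\end{corollary}

Theorems \ref{th2} and \ref{th3} are proved in Sections 3 and 4. Theorem \ref{th1} and the corollaries are deduced in Section 5.

\section{Existence of solutions on a torus and on compact surfaces}

We fix a pair adapted to $H$. Until the end of Subsection \ref{ss1} we also allow $\Sigma$ to be the plane. Define
\[
Q(w)=\tfrac14|\mu(w)|^2-\tfrac12|w|^2+\tfrac14|H|^2 .
\]
This function is $G$-invariant, and its derivative at $w$ in the direction $\xi w$ is $\RE(\nu(w),\xi)$ for $\xi\in\fg$. Since $(\mu(w),H)=\langle Hw,w\rangle$, we have
\be\label{Q}
Q(w)=\tfrac14|\mu(w)-H|^2+\tfrac12\langle(H-1)w,w\rangle .
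\ee
Thus $Q\ge0$ on $V_{\ge1}$, and its zero set there is $\cV$.

\begin{lemma}\label{le1}
(i) For $w\in V_{\ge1}$ we have $|w|^2-|H|^2\le2|H|\sqrt{Q(w)}$, and
\[
|w-w_1|^2\le CQ(w),\qquad \big||w|^2-|H|^2\big|+|\mu(w_1)-H|\le C\big(\sqrt{Q(w)}+Q(w)\big).
\]

(ii) There is $\delta>0$ such that, if $w\in V_{\ge1}$, $s\in\fm_0$, $n\in P_+$ and $Q(\re^snw)\le\delta$, then $(H,s)\ge-C-C\ln(1+|w_1|)$.

(iii) Let $\sigma\in\fm_0$, let $w\in V_1$ lie in the sum of the nonpositive eigenspaces of $\sigma$, and suppose that $\overline{Lw}$ meets $\cV$. Then $(H,\sigma)\le0$. If equality holds and $w'=\lim_{t\to\infty}\re^{t\sigma}w$, then $\overline{Lw'}$ contains a point $y\in\cV$ with $\sigma y=0$.
\end{lemma}

{\bf Proof.} For (i), use \eqref{Q}, the identity
\[
|w|^2-|H|^2=(\mu(w)-H,H)-\langle(H-1)w,w\rangle,
\]
and the fact that the $\fm_0$-component of $\mu(w)$ is $\mu(w_1)+O(|w-w_1|^2)$.

For (ii), conjugate by $G_0$ so that $s$ lies in a fixed maximal Abelian subspace of $\fm_0$. This subspace contains $H$, and we regard weights as elements of it. The $V_1$-component of $\re^snw$ is $y=\re^sw_1$. Let $y=\sum y_\chi$ be its weight decomposition. Given $\vep>0$, part (i) gives $|\sum|y_\chi|^2\chi-H|\le\vep$ if $\delta$ is small. Hence $H$ is within $C\vep$ of the cone generated by $X=\{\chi:|y_\chi|^2\ge\vep\}$. There are only finitely many such cones and they are closed. So, for a fixed small $\vep$, we have $H=\sum_{\chi\in X}c_\chi\chi$ with $c_\chi\ge0$ depending only on $X$. The claim follows since $\re^{2(\chi,s)}|w_1|^2\ge\vep$ for $\chi\in X$.

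For (iii), let $L_\sigma\subset L$ be the parabolic subgroup whose Lie algebra is the sum of the nonpositive eigenspaces of $\ad\sigma$. Since $L=G_0L_\sigma$, there are $l_k\in L_\sigma$ with $l_kw\to y\in\cV$. The vector $y$ also lies in the sum of the nonpositive eigenspaces. Thus $(H,\sigma)=\langle\sigma y,y\rangle\le0$, with equality only if $\sigma y=0$. In that case we project onto $\ker\sigma$ and get $l_k'w'\to y$, where $l_k'=\lim_{t\to\infty}\re^{t\sigma}l_k\re^{-t\sigma}\in L$. $\square$

\begin{proposition}\label{pr1}
Let $(A,\phi)$ be a solution of \eqref{sd} adapted to $H$, with $\its Q(\phi)<\infty$. Then $|\phi|\le|\vac|$.
\end{proposition}

{\bf Proof.} From $D_-D_+\phi=0$ we get $(D_1^2+D_2^2)\phi=-B\phi$. With $\mu=\mu(\phi)$, this gives
\be\label{boch}
\tfrac12\Delta|\phi|^2=|D_1\phi|^2+|D_2\phi|^2+\lambda\big(|\mu\phi|^2-|\mu|^2\big).
\ee
Now $|\mu|^2=\langle\mu\phi,\phi\rangle\le|\mu\phi||\phi|$ and $|\phi|^2\le\langle H\phi,\phi\rangle\le|H||\mu|$. Hence $|\mu\phi|\ge|\mu||\phi|/|H|$, and $(|\phi|^2-|H|^2)_+$ is subharmonic, strictly so where it is positive. On a compact surface it therefore vanishes. In the plane it belongs to $L^2$ by Lemma \ref{le1}(i), and it vanishes by the mean value inequality. $\square$

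\medskip
The map $(u,s,n)\mapsto u\re^sn$ is a diffeomorphism from $G\times\fm_0\times P_+$ onto $G^c$, equivariant under conjugation by $G_0$. So, up to a unitary factor on the left, every complex gauge transformation has the form
\be\label{iwa}
g=\re^sn,\qquad s\in\fm_0,\quad n\in P_+ .
\ee
For such $g$ the pair $g\cdot(A,\phi)$ is again adapted. Its graded pair is $\re^s\cdot(D^0,\phi_1)$, and $\beta$ is replaced by
\be\label{betag}
\beta^g=\re^s\big(n\beta n^{-1}-(D^0_+n)n^{-1}\big)\re^{-s}.
\ee
In particular, Proposition \ref{pr1} proves part 1 of Theorem \ref{th2}.

We next set up the variational problem. Let $\cG$ be the group of complex gauge transformations. In the plane we require its elements to be the identity outside a compact set, and we assume $Q(\phi)\in L^1$. With $h=g^\dagger g$ we have $g^{-1}D^g_-g=h^{-1}\circ D_-\circ h$, and so
\be\label{Bg}
g^{-1}B^gg=B-\tfrac12D_+(h^{-1}D_-h).
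\ee
Along a path with $\dot gg^{-1}=\xi$ we have
\be\label{var}
\dot A^g_1+\ri\dot A_2^g=-D^g_+\xi,\qquad 2\dot B^g=-D^g_+D^g_-\xi^\dagger-D^g_-D^g_+\xi .
\ee
Consider the one-form $\Theta(\xi)=\RE\its(B^g,\xi)$ on $\cG$. By \eqref{var}, right-invariant fields satisfy $\xi\Theta(\eta)-\eta\Theta(\xi)=-\Theta([\xi,\eta])$, which says that $\Theta$ is closed. It descends to the contractible space of the $h$'s. Its primitive $M$ with $M(1)=0$ is Donaldson's functional \cite{don}.

For Hermitian $s$, \eqref{var} gives $\frac{\ud^2}{\ud t^2}M(\re^{ts}g)=\|\re^{t\ad s}D^g_+s\|_2^2$. Therefore
\be\label{M}
M(\re^sg)=M(g)+\its(B^g,s)+\its\langle\Psi(\ad s)D_+^gs,D_+^gs\rangle,\qquad \Psi(x)=\int_0^1(1-t)\re^{2tx}\,\ud t .
\ee
Our action is
\[
I_\lambda(g)=M(g)+\lambda\its Q(g\phi),
\]
and its first variation is
\be\label{dI}
\frac{\ud}{\ud t}I_\lambda(g)=\RE\its\big(B^g+\lambda\nu(g\phi),\dot gg^{-1}\big).
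\ee
For $\fm_0$-valued $s$ put
\[
\cD(s)=\its\langle\Psi(\ad s)D^0_+s,D^0_+s\rangle,\qquad M^0(s)=\its(B^0,s)+\cD(s).
\]

\begin{lemma}\label{le2}
For $g\in\cG$ of the form \eqref{iwa},
\be\label{split}
M(g)=M^0(s)+\tfrac14\|\beta^g\|_2^2-\tfrac14\|\beta\|_2^2,
\ee
provided $\beta\in L^2$. Moreover, for any $g$ of the form \eqref{iwa},
\be\label{BH}
(B^g,H)=(B^0,H)-\Delta(s,H)+\tfrac12\langle[H,\beta^g],\beta^g\rangle .
\ee
\end{lemma}

{\bf Proof.} For any adapted connection, $D_-=D^0_--\beta^\dagger$, and thus
\be\label{Bdec}
2B=2B^0+D^0_-\beta+D^0_+\beta^\dagger+[\beta,\beta^\dagger].
\ee
Vary this connection in the direction $\xi=\xi_0+\xi_+\in\fg_0\oplus\fg_{>0}$. Then $\dot\beta=-D^0_+\xi_++[\xi,\beta]$ by \eqref{var}, so
\[
\frac{\ud}{\ud t}\,\frac12\|\beta\|_2^2=\RE\its\big\{(D^0_+\beta^\dagger,\xi_+)+([\beta,\beta^\dagger],\xi)\big\}
=2\RE\its\big\{(B,\xi)-(B^0,\xi_0)\big\}.
\]
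Here we used $(\fg_{>0},\fg_{\ge0})=0$. By \eqref{M}, $M^0(s)$ is Donaldson's functional of $D^0$ at $\re^s$. Integration along a $P$-valued path from $1$ to $g$ gives \eqref{split}.

For \eqref{BH}, pair \eqref{Bdec} for $A^g$ with $H$, and apply \eqref{Bg} to $D^0$ and $\re^s$. Since $H$ is central in $\fg_0$, we have $(\re^{-2s}D^0_-\re^{2s},H)=2(D_-^0s,H)$, and \eqref{BH} follows. $\square$

\medskip
If $\Sigma$ is compact and $g\cdot(A,\phi)$ is a solution, then \eqref{BH} and Proposition \ref{pr1} give
\[
\its(B^0,H)\le\its(B^g,H)\le\lambda|\Sigma||H|\max_{|w|\le|H|}|\nu(w)|.
\]
This is part 2 of Theorem \ref{th2}.

\subsection{Compactness of minimizing sequences}\label{ss1}

We say that a sequence is bounded in $L^{2-}$, or in $W^{1,2-}$, if it is bounded in $L^p_{\rm loc}$, or in $W^{1,p}_{\rm loc}$, for every $p\in(1,2)$. A sequence bounded in $W^{1,2-}$ is bounded in $L^p_{\rm loc}$ for all $p<\infty$. So multiplication by such a sequence preserves both kinds of boundedness.

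\begin{lemma}\label{le3}
We have $\|\nabla|s|\|_2^2\le2\cD(s)$. If $\cD(s_k)$ is bounded and $s_k$ is bounded in $L^1_{\rm loc}$, then $s_k$ and $\re^{\pm s_k}$ are bounded in $W^{1,2-}$.
\end{lemma}

{\bf Proof.} We have $|s||\nabla|s||=|\langle D^0_+s,s\rangle|$, $s\in\ker\ad s$ and $\Psi(0)=\frac12$. This gives the first claim. Thus $|s_k|$ is bounded in $W^{1,2}_{\rm loc}$, and by the Moser--Trudinger inequality $\re^{|s_k|}$ is bounded in $L^p_{\rm loc}$ for all $p<\infty$. Since $\Psi(x)\ge c/(1+|x|)$ and $|D^0s|=|D^0_+s|$ for Hermitian $s$, the sequence $(1+|s_k|)^{-1/2}D^0s_k$ is bounded in $L^2$. We conclude by H\"older's inequality and the bound $|D^0\re^{\pm s}|\le C\re^{C|s|}|D^0s|$. $\square$

\medskip
There is no such bound for the factor $n$ in \eqref{iwa}. For instance, when $V=\fg$ the transformations $\exp(t\phi)$ fix the pair. We shall prove that automorphisms are the only source of noncompactness, starting with a linear statement.

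\begin{lemma}\label{le4}
Let $\tau:\mathsf E\to\mathsf F$ be a holomorphic map of holomorphic vector bundles over $\Sigma$. Let $\xi_k$ be sections of $\mathsf E$ with $\bar\partial\xi_k$ and $\tau\xi_k$ bounded in $L^{2-}$. Then there are holomorphic sections $\gamma_k$ with $\tau\gamma_k=0$ such that $\xi_k-\gamma_k$ is bounded in $W^{1,2-}$.
\end{lemma}

{\bf Proof.} Outside a discrete set, $\ker\tau$ is a holomorphic subbundle, and it extends to a subbundle $\mathsf K$ over $\Sigma$. Let $\eta_k$ be the image of $\xi_k$ in $\mathsf E/\mathsf K$. It is bounded in $L^{2-}$ away from the discrete set, and $\bar\partial\eta_k$ is bounded in $L^{2-}$ everywhere. On a small disc, subtract from $\eta_k$ the Cauchy transform of $\bar\partial\eta_k$. The difference is holomorphic and bounded in $L^1$ on an annulus, hence bounded inside. By the Calder\'on--Zygmund estimate, $\eta_k$ is bounded in $W^{1,2-}$.

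Subtracting the lift of $\eta_k$ under a smooth splitting, we may assume that $\xi_k$ is a section of $\mathsf K$. If $\Sigma$ is compact, let $\gamma_k$ be the $L^2$-projection of $\xi_k$ onto the holomorphic sections of $\mathsf K$, and use the elliptic estimate.

In the plane $\mathsf K$ is trivial, and it suffices to solve $\bar\partial\xi_k'=\bar\partial\xi_k$ with $\xi'_k$ bounded in $W^{1,2-}$. Split $\bar\partial\xi_k$ by a partition of unity subordinate to the sets $j-1<|z|<j+1$, $j\ge0$, and take the Cauchy transform of each piece. For $j\ge4$, subtract from the $j$-th transform a Taylor polynomial, of degree independent of $k$, so that the remainder is at most $2^{-j}$ on $|z|\le j/2$. The sum over $j$ is the required $\xi_k'$. $\square$

\begin{lemma}\label{le5}
Let $n_k$ be $P_+$-valued gauge transformations with $\beta^{n_k}$ and $n_k\phi$ bounded in $L^{2-}$. Then $n_k=m_ka_k$, where $m_k$ and $a_k$ are $P_+$-valued, $m_k^{\pm1}$ is bounded in $W^{1,2-}$, and $a_k$ fixes $(A,\phi)$. In the plane, no support condition is imposed on $m_k$ or $a_k$.
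\end{lemma}

{\bf Proof.} Put $y=(\beta,\phi)$ and $n\cdot y=(\beta^n,n\phi)$. By \eqref{betag} this is an affine action. The differences $n\cdot y-y$ take values in $Y_{>0}$, where $Y_a=\fg_a\oplus V_{1+a}$. The linear part of the action preserves $Y_{\ge a}$ and is the identity on $Y_{\ge a}/Y_{>a}$. For $\fg_{>0}$-valued $\xi$ let $T\xi=(-D_+\xi,\xi\phi)$. Then
\[
\re^\xi\cdot y-y=\int_0^1\re^{t\xi}\,T\xi\,\ud t ,
\]
where $\re^{t\xi}$ acts linearly on the right. Comparing the lowest nonzero components, we see that
\be\label{lead}
\re^\xi\cdot y-y\in Y_{\ge a}\iff T\xi\in Y_{\ge a},\quad\text{and in that case}\quad \re^\xi\cdot y-y\equiv T\xi \pmod{Y_{>a}}.
\ee

Suppose that $n_k=m_kb_k$, with $m_k^{\pm1}$ bounded in $W^{1,2-}$ and $b_k\cdot y-y\in Y_{\ge a}$. For the least $a>0$ with $Y_a\ne0$, this holds with $m_k=1$. The sequence $b_k\cdot y=m_k^{-1}\cdot(n_k\cdot y)$ is bounded in $L^{2-}$. Write $b_k=\re^{\xi_k}$. By \eqref{lead}, $T\xi_k$ lies in $Y_{\ge a}$ and is bounded in $L^{2-}$ modulo $Y_{>a}$.

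Apply Lemma \ref{le4} to the map $\xi\mapsto\xi\phi$ from $\fg_{>0}/\fg_{>a}$ to $V_{>1}/V_{>1+a}$, which is holomorphic with respect to $D_+$. We obtain $\xi_k'$ bounded in $W^{1,2-}$ with $T\xi'_k\equiv T\xi_k$ modulo $Y_{>a}$. By \eqref{lead} again, $\re^{\xi_k'}\cdot y\equiv b_k\cdot y$ modulo $Y_{>a}$. Hence $\re^{-\xi_k'}b_k\cdot y-y\in Y_{>a}$. The exponential map of $P_+$ is polynomial, so the factorization
\[
n_k=(m_k\re^{\xi_k'})(\re^{-\xi_k'}b_k)
\]
has the assumed properties at the next level. After finitely many steps the second factor fixes $y$. $\square$

\begin{proposition}\label{pr2}
Let $g_k=\re^{s_k}n_k\in\cG$ satisfy the following conditions.

(i) $s_k$ is bounded in $L^1_{\rm loc}$, and $\cD(s_k)+\|\beta^{g_k}\|_2^2+\its Q(g_k\phi)$ is bounded.

(ii) There are $\vep_0>0$ and $\vep_k\to0$ such that $I_\lambda(g)\ge I_\lambda(g_k)-\vep_k$ for all $g\in\cG$ with $\its Q(g\phi)\le\its Q(g_k\phi)+\vep_0$.

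Then there is a smooth $g=\re^sn$ such that $g\cdot(A,\phi)$ solves \eqref{sd}. Along a subsequence, $s_k\to s$ and $g_k\phi\to g\phi$ almost everywhere, and $\beta^{g_k}\to\beta^g$ weakly in $L^2$. If $\Sigma$ is compact, then $I_\lambda(g)\le\liminf I_\lambda(g_k)$ along this subsequence.
\end{proposition}

{\bf Proof.} By Lemma \ref{le3}, $s_k$ and $\re^{\pm s_k}$ are bounded in $W^{1,2-}$. By Lemma \ref{le1}(i), $g_k\phi$ is bounded in $L^2_{\rm loc}$. Thus $\beta^{n_k}=\re^{-s_k}\beta^{g_k}\re^{s_k}$ and $n_k\phi=\re^{-s_k}g_k\phi$ are bounded in $L^{2-}$. Lemma \ref{le5} gives $g_k=\tilde g_ka_k$, where $a_k$ fixes the pair and $\tilde g_k=\re^{s_k}m_k$ is bounded in $W^{1,2-}$ together with its inverse.

Along a subsequence, $s_k\to s$, $m_k\to n$ and $\tilde g_k^{\pm1}\to g^{\pm1}$, with $g=\re^sn$. The convergence holds almost everywhere, strongly in $L^p_{\rm loc}$ for $p<\infty$, and weakly in $W^{1,p}_{\rm loc}$ for $p<2$. Since $g_k$ and $\tilde g_k$ produce the same pair, the stated convergences follow from \eqref{betag}.

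Let $\eta$ be a $\fg$-valued section with compact support. Then $\tilde g_k\re^{t\eta}a_k$ belongs to $\cG$, because it equals $g_k$ outside the support of $\eta$. Put $f_k(t)=I_\lambda(\tilde g_k\re^{t\eta}a_k)$. By \eqref{dI} and \eqref{Bg} we have $f_k'(t)=\Phi(\tilde g_k\re^{t\eta})$, where
\[
\Phi(g)=\RE\its\Big\{(B,\eta)+\tfrac12(h^{-1}D_-h,D_+\eta)+\lambda\big(g^{-1}\nu(g\phi)g,\eta\big)\Big\},\qquad h=g^\dagger g .
\]
The integrand is affine in $\nabla g$, with coefficients that are real polynomials in $g$ and $g^{-1}$. Hence $|f_k''(t)|\le C$ for $|t|\le1$, and $\Phi(\tilde g_k)\to\Phi(g)$. In the same way, $\its Q$ changes by at most $C|t|$ along our paths. So (ii) applies for $|t|\le t_0$, with $t_0$ independent of $k$, and gives
\[
|f_k'(0)|\le\vep_k/t+Ct,\qquad 0<t\le t_0 .
\]
Therefore $\Phi(g)=0$ for every $\eta$. That is, $\Gamma=h^{-1}D_-h$ satisfies
\be\label{weak}
\tfrac12D_+\Gamma=B+\lambda g^{-1}\nu(g\phi)g
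\ee
in the sense of distributions.

The right side of \eqref{weak} is in $L^p_{\rm loc}$ for all $p<\infty$, so $\Gamma\in W^{1,p}_{\rm loc}$. Now $h$ is Hermitian, $D_-h=h\Gamma$ and $D_-h^{-1}=-\Gamma h^{-1}$. Hence $h^{\pm1}\in W^{1,p}_{\rm loc}$ for all $p<\infty$. By the equivariance of $\nu$, the right side of \eqref{weak} is a smooth function of $x$ and $h$, and iteration shows that $h$ is smooth. So are $s$ and $n$, which are smooth functions of $h$. By \eqref{Bg}, equation \eqref{weak} is \eqref{sd} for $g\cdot(A,\phi)$.

Finally let $\Sigma$ be compact. By \eqref{split}, $M(g_k)=M(\tilde g_k)$. Write $\tilde g_kg^{-1}=u_k\re^{\tau_k}$ with $u_k$ unitary and $\tau_k$ Hermitian. Then $\tau_k\to0$ in $L^1$, and \eqref{M} gives $M(\tilde g_k)\ge M(g)+\its(B^g,\tau_k)$. Fatou's lemma handles the potential term. $\square$

\subsection{Constrained minimization}

Now let $\Sigma$ be compact and let the pair be of type $H$. Then $\overline{L\phi_1(x)}$ meets $\cV$ for almost every $x$. By Lemma \ref{le1}(iii), every filtration satisfies $(H,\sigma)\le0$, and in case of equality $\sigma(x)$ annihilates a point of $\cV$. If all these points have finite stabilizers, this forces $\sigma=0$. Applied to $\pm\theta$, the same argument gives $\fz=0$. This proves part 4 of Theorem \ref{th2}.

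With $\delta$ from Lemma \ref{le1}(ii), we take as admissible set
\[
\cA=\Big\{g\in\cG:\ \its Q(g\phi)\le\tfrac12\delta|\Sigma|\Big\}.
\]
Suppose that the pair is stable. Replacing $g$ by $g\re^\theta$ with $\theta\in\fz$ replaces $s$ by $s+\theta$. It changes neither $g\cdot(A,\phi)$ nor, by \eqref{split}, $M(g)$. So we may always normalize $s$ to be $L^2$-orthogonal to $\fz$.

\begin{lemma}\label{le6}
If the pair is stable, there are $c,C>0$, depending only on the graded pair and on $\fz$, such that
\[
M^0(s)\ge c\|s\|_1-C\qquad\text{for all } \re^sn\in\cA \text{ with } s\perp\fz .
\]
\end{lemma}

{\bf Proof.} By Lemma \ref{le1} and Chebyshev's inequality, every such $s$ satisfies
\be\label{two}
\|\re^s\phi_1\|_2\le C_1,\qquad \big|\{(H,s)\ge-C_1\}\big|\ge\tfrac12|\Sigma|,
\ee
with $C_1$ depending only on the graded pair. We prove the inequality for all $s\perp\fz$ satisfying \eqref{two}.

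Suppose that it fails. Since $M^0(s)\ge-C\|s\|_1$, there is a sequence with $t_k=\|s_k\|_1\to\infty$ and $\limsup M^0(s_k)/t_k\le0$. Let $\sigma_k=s_k/t_k$. The function
\[
t\Psi(tx)=\int_0^t(1-r/t)\re^{2rx}\,\ud r
\]
increases with $t$. Its limit is $1/(2|x|)$ for $x<0$ and $+\infty$ for $x\ge0$. So, for each fixed $t>0$,
\be\label{ray}
\limsup_{k\to\infty}\Big\{\its(B^0,\sigma_k)+\frac{\cD(t\sigma_k)}t\Big\}\le0 .
\ee
Take $t=1$ and use Lemma \ref{le3}. Along a subsequence, $\sigma_k\to\sigma$ almost everywhere, in $L^1$, and weakly in $W^{1,p}$ for $p<2$. Thus $\|\sigma\|_1=1$ and $\sigma\perp\fz$.

The integrand of $\cD$ is nonnegative, continuous, and convex in the gradient, so $\cD$ is lower semicontinuous under this convergence. From \eqref{ray} we get $\its(B^0,\sigma)+\cD(t\sigma)/t\le0$ for all $t$. By monotone convergence, $D^0_+\sigma$ lies almost everywhere in the sum of the negative eigenspaces of $\ad\sigma$, and $\deg\sigma\le0$.

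As for a smooth filtration, it follows that $(H,\sigma)$ and the eigenvalues of $\sigma$ are constant. Then $\cD(\sigma)<\infty$ gives $\sigma\in W^{1,2}$. Consider the holomorphic vector bundle associated with $D^0$ and $\mathbb C^\ell$, and let $\pi$ project onto the eigenspaces of $\sigma$ with eigenvalue at most a given number. It is a polynomial in $\sigma$. We can write $D^0_+\sigma=[\gamma,\sigma]$ with $\gamma$ lowering the eigenvalues, so that $D^0_+\pi=[\gamma,\pi]$. Thus
\[
\pi\in W^{1,2},\qquad \pi=\pi^\dagger=\pi^2,\qquad (1-\pi)D^0_+\pi=0 .
\]
By the regularity theorem of Uhlenbeck and Yau \cite{uy}, such a $\pi$ is the projection onto a holomorphic subbundle outside an analytic set of codimension at least two. On a Riemann surface it is therefore smooth. Hence $\sigma$ is smooth.

Let $(\sigma_k)_+$ be the positive part of $\sigma_k$ acting on $V_1$. Since $x_+\le\re^x$, the first condition in \eqref{two} gives $\|(\sigma_k)_+\phi_1\|_2\le C_1/t_k$. So $\sigma_+\phi_1=0$, and $\sigma$ is a filtration. The second condition shows that the constant $(H,\sigma)$ is nonnegative, hence zero. As $\sigma\notin\fz$ and $\deg\sigma\le0$, this contradicts stability. $\square$

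\begin{lemma}\label{le7}
For every pair of type $H$ we have $\inf_{g\in\cG}\its Q(g\phi)=0$.
\end{lemma}

{\bf Proof.} Let $\vep>0$. Almost every point has a trivializing neighborhood on which $Q(p\phi)<\vep$ for some constant $p\in P$. Choose finitely many disjoint closed discs, each inside such a neighborhood, which cover $\Sigma$ up to area $\vep$. Put $g=1$ outside the discs. In each disc put $g=p$, except on a thin collar, where $g$ runs from $p$ to $1$ along a fixed path in $P$. On the collars $Q(g\phi)$ is bounded independently of their width. So for thin collars $\its Q(g\phi)\le\vep(|\Sigma|+\max Q(\phi)+1)$. $\square$

\medskip
{\bf Proof of part 3 of Theorem \ref{th2}.} By Lemma \ref{le6} and \eqref{split}, we have $M\ge-C_0$ on $\cA$, with $C_0$ independent of $\lambda$. Let $g_k=\re^{s_k}n_k$, with $s_k\perp\fz$, be a minimizing sequence for $I_\lambda$ in $\cA$. The same two facts bound $\|s_k\|_1$, $\|\beta^{g_k}\|_2$ and $M^0(s_k)$, and hence also $\cD(s_k)$. So condition (i) of Proposition \ref{pr2} holds.

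For any $g_*\in\cA$,
\be\label{inner}
\limsup_{k\to\infty}\its Q(g_k\phi)\le\its Q(g_*\phi)+\frac{M(g_*)+C_0}\lambda .
\ee
Choose $g_*$ with $\its Q(g_*\phi)<\frac18\delta|\Sigma|$, and let
\be\label{lam0}
\lambda>\lambda_0=\frac{8(M(g_*)+C_0)}{\delta|\Sigma|}.
\ee
The right side of \eqref{inner} is then less than $\frac14\delta|\Sigma|$. Thus condition (ii) holds for large $k$, with $\vep_0=\frac14\delta|\Sigma|$. Proposition \ref{pr2} yields a solution $(A_\lambda,\phi_\lambda)=g_\lambda\cdot(A,\phi)$, where $g_\lambda$ minimizes $I_\lambda$ in $\cA$.

By Fatou's lemma, \eqref{inner} and Lemma \ref{le7}, we have $\its Q(\phi_\lambda)\to0$ as $\lambda\to\infty$. Since $|\phi_\lambda|\le|\vac|$, the distance from $\phi_\lambda$ to $\cV$ tends to zero in measure, and so in every $L^p$, $p<\infty$. $\square$

\medskip
For a pair equal to its graded pair, the non-strict form of the stability inequality is necessary for a minimizer to exist.

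\begin{proposition}\label{pr3}
Let the pair be of type $H$, with $\beta=0$ and $\phi=\phi_1$. If some filtration has $(H,\sigma)=0$ and $\deg\sigma<0$, then $\inf_\cA I_\lambda=-\infty$ for every $\lambda$.
\end{proposition}

{\bf Proof.} Under $\re^{t\sigma}$ the operator $D_+$ changes by $-\int_0^t\re^{r\ad\sigma}D_+\sigma\,\ud r$. So $\re^{t\sigma}\cdot(A,\phi)$ converges smoothly to a pair $(A',\phi')$ as $t\to\infty$. This pair is of type $H$ by Lemma \ref{le1}(iii). Choose $g$ with $\its Q(g\phi')<\frac12\delta|\Sigma|$. Then $g\re^{t\sigma}\in\cA$ for large $t$. By \eqref{M},
\[
M(g\re^{t\sigma})=M^0(t\sigma)+O(1)\le t\deg\sigma+O(1),
\]
which tends to $-\infty$. $\square$

\section{Existence of planar solutions}

In this section we prove Theorem \ref{th3}.

\subsection{The background pair}

Since $\vac$ is completely broken, $G_0\vac$ has a compact $G_0$-invariant neighborhood $\mathcal C$ in $\cV$ on which $|sw|\ge c|s|$ for $s\in\fm_0$. From $\frac{\ud}{\ud t}(\mu(\re^{ts}w),s)=2|\re^{ts}sw|^2$ we obtain
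\be\label{nondeg}
|\mu(\re^sw)-H|\ge c\min\{|s|,1\},\qquad w\in\mathcal C,\quad s\in\fm_0 .
\ee
The same derivative and the implicit function theorem give a smooth $\fm_0$-valued map $S$, defined near $\vac$ in $V_1$, with $S(\vac)=0$ and $\re^{S(w)}w\in\mathcal C$.

The map $\psi(\zeta)=l(\zeta)\phi_1(\zeta^{-q})$ extends holomorphically to $\zeta=0$. For large $z=\zeta^{-q}$, take the polar decomposition
\[
\re^{S(\psi(\zeta))}l(\zeta)=u\,\re^{s_*},\qquad u\in G_0,\quad s_*\in\fm_0 .
\]
Then $\re^{s_*}\phi_1(z)\in\mathcal C$. If $s_*'$ has the same property, \eqref{nondeg} shows that $\re^{s_*'}\re^{-s_*}$ is unitary, so $s_*'=s_*$. Hence $s_*$ is a single-valued smooth function of $z$.

Let $\chi$ be a cutoff function which vanishes on a large disc and equals $1$ near infinity. Set $g_*=\re^{\chi s_*}\exp(\chi\log n_*)$. From now on we write $(A,\phi)$ for the pair $g_*\cdot(0,\phi)$, which is adapted to $H$. Since $n_*$ is holomorphic, outside a disc we have
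\be\label{back}
\beta=0,\qquad \phi\in\mathcal C,\qquad \dist(\phi,G\vac)=o(1),\qquad |B^0|\le C|z|^{-2-2/q}.
\ee
To see the last bound, note that $l$ is holomorphic. So in the variable $\zeta$ our connection is unitarily equivalent to the transform of the trivial one by $\re^{S(\psi)}$. Its curvature form is smooth at $\zeta=0$, and $|\ud\zeta/\ud z|^2=C|z|^{-2-2/q}$.

\subsection{Minimization and behavior at infinity}

We minimize $I_\lambda$ over all of $\cG$; compare \cite{wang,yang} for the scalar equations. Let $g=\re^sn\in\cG$, and put
\[
a=\|\nabla|s|\|_2,\qquad b=\|\min\{|s|,1\}\|_2 .
\]
Lemma \ref{le3} gives $a^2\le2\cD(s)$. By \eqref{nondeg} and Lemma \ref{le1}(i),
\be\label{Qs}
Q(g\phi)\ge c\min\{|s|,1\}^2\quad\text{outside a fixed disc},
\ee
so $b^2\le C+C\int Q(g\phi)$.

The function $f=(|s|-1)_+$ vanishes outside a set of measure at most $b^2$, so $\|f\|_2\le b^{1/2}\|f\|_4$. Together with $\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$, this yields
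\[
\|s\|_4\le C(1+a)b^{1/2},\qquad \|s\|_2\le C(1+a)b .
\]
Since $B^0\in L^{4/3}$, for every $\vep>0$ we get $|\int(B^0,s)|\le\vep(a^2+b^2)+C_\vep$. By \eqref{split},
\[
I_\lambda(g)\ge\tfrac12\cD(s)+\tfrac14\|\beta^g\|_2^2+\tfrac\lambda2\int Q(g\phi)-C_\lambda .
\]
Thus a minimizing sequence satisfies the hypotheses of Proposition \ref{pr2}, and $\|s_k\|_2$ is bounded. We obtain a smooth solution $(A_\lambda,\phi_\lambda)=g\cdot(A,\phi)$, $g=\re^sn$, with
\[
s\in L^2,\qquad \beta^g\in L^2,\qquad Q(\phi_\lambda)\in L^1 .
\]

By Proposition \ref{pr1}, $|\phi_\lambda|\le|\vac|$, so the magnetic field is bounded. In the radial gauge on any unit disc, $A_\lambda$ and hence $\bar\partial\phi_\lambda$ are bounded, uniformly in the disc. It follows that $Q(\phi_\lambda)$ is uniformly H\"older continuous, and so it tends to zero at infinity. By \eqref{Qs}, which is a pointwise inequality, $s\to0$. By Lemma \ref{le1}(i), $\phi_\lambda-\re^s\phi\to0$. Now \eqref{back} gives $\dist(\phi_\lambda,G\vac)\to0$.

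It remains to estimate the energy. Let $\mu=\mu(\phi_\lambda)$ and $X=\mu\phi_\lambda-\phi_\lambda$. From \eqref{boch} and \eqref{sd},
\[
\mathcal E=\tfrac12\Delta|\phi_\lambda|^2-\lambda\RE\langle X,\phi_\lambda\rangle,\qquad (B^g,H)=-\lambda\RE\langle X,H\phi_\lambda\rangle .
\]
Using \eqref{BH} we find
\be\label{energy}
\mathcal E=\Delta\Big\{\tfrac12\big(|\phi_\lambda|^2-|H|^2\big)-(s,H)\Big\}+(B^0,H)+\tfrac12\langle[H,\beta^g],\beta^g\rangle+\lambda\RE\langle X,(H-1)\phi_\lambda\rangle .
\ee
Since $X=(\mu-H)\phi_\lambda+(H-1)\phi_\lambda$, the last term is bounded by $CQ(\phi_\lambda)$. So the last three terms are integrable. The function in braces is in $L^2$ by Lemma \ref{le1}(i). Multiply \eqref{energy} by $\chi_0(z/r)$, where $\chi_0\ge0$ has compact support and equals $1$ near $0$. As $r\to\infty$, the contribution of the Laplacian is $O(1/r)$. Hence $\int\mathcal E<\infty$, and Theorem \ref{th3} is proved. $\square$

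\medskip
If $H$ is central in $\fg$ and $V=V_1$, the last two terms of \eqref{energy} vanish, and
\be\label{quant}
\int\mathcal E=\int(B^0,H).
\ee

\section{Vortices in the adjoint and fundamental representations}

\subsection{Proof of Theorem \ref{th1}}

Here $(2H,\sqrt2\vac,\sqrt2\vac^\dagger)$ is an $\mathfrak{sl}_2$-triple. We use the following classical facts \cite{kos,cm}. The stabilizer of $\vac$ in $G^c$ is contained in $P$. We have $[\fg_a,\vac]=\fg_{a+1}$ for $a\ge0$. Triples with the same $H$ are conjugate, so $G\cV=G\vac$. The nilpotent cone is the common zero set of the homogeneous invariant polynomials of positive degree, and the principal orbit is Zariski open in it.

Assume (a). The equivariant map $G^c\vac\to G^c/P$ defines a holomorphic reduction to $P$ outside a finite set, in which $\phi(x)\in P\vac$. This map is algebraic and $G^c/P$ is projective. So the reduction is meromorphic, and it extends to all of $\Sigma$. By continuity $\phi\in\fg_{\ge1}$ everywhere. Since $G^c/P=G/G_0$, we obtain \eqref{adapt}, and the pair is of type $H$. For compact $\Sigma$, the existence statements now follow from parts 3 and 4 of Theorem \ref{th2}.

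Let $\Sigma$ be the plane and let $\vac$ be completely broken. Holomorphic $P$-bundles over $\mathbb C$ are trivial \cite{gra}. So we may assume that $A=0$, that $\phi:\mathbb C\to\fg_{\ge1}$ is entire, and that $\phi_1(z)\in L\vac$ for $|z|>R$. We check \eqref{infty}.

The Lie algebra of the stabilizer of $\vac$ in $L$ is the centralizer of the triple. It is invariant under $\dagger$, hence zero. So $L\to L\vac$ is a finite covering, and $\phi_1$ lifts on a finite cyclic cover of $\{|z|>R\}$. This gives $l$ with $l(\zeta)\phi_1(\zeta^{-q})=\vac$.

For $a>0$, the map $\ad\phi_1(z):\fg_a\to\fg_{a+1}$ is onto at each point of the open Riemann surface $\{|z|>R\}$. It is therefore onto on holomorphic sections. If $\phi_{1+a}$ is the lowest component of $\phi-\phi_1$, solve $[\xi,\phi_1]=-\phi_{1+a}$ and replace $\phi$ by $\re^{\ad\xi}\phi$. This removes that component and changes only higher ones. Finitely many steps produce $n_*$, and Theorem \ref{th3} gives (b).

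Conversely, assume (b) for the principal embedding vacuum. For a homogeneous invariant polynomial $p$ of positive degree, $p(\phi)=p(\phi_\lambda)$ is a holomorphic function. On a compact surface it is a constant independent of $\lambda$, and (b) forces it to vanish. In the plane it vanishes by Liouville's theorem, as was observed for $SU(3)$ in \cite{kale}. So $\phi$ is nilpotent everywhere. Since the principal orbit is open in the nilpotent cone, $\phi$ is principal at some point, and in the planar case outside a compact set. The remaining points form a proper analytic subset of $\Sigma$ contained in a compact set, so there are finitely many of them. $\square$

\subsection{Proof of the corollaries}

{\bf Proof of Corollary \ref{co1}.} Let $\phi^a$ be a holomorphic section, with divisor $Z_a$, of a line bundle $\mathsf L_a$ of degree $N_a\ge1$. As $G$ has trivial center, the $\mathsf L_a$ are the simple root bundles of a bundle for the maximal torus. Let $A$ be a compatible connection on that bundle. Number the roots so that $E_{12}=[E_1,E_2]\ne0$.

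By the Riemann--Roch theorem, the map
\[
H^0(\mathsf L_1)\oplus H^0(\mathsf L_2)\to H^0(\mathsf L_1\otimes\mathsf L_2),\qquad(\xi^1,\xi^2)\mapsto\xi^1\phi^2-\xi^2\phi^1,
\]
acts between spaces of the same dimension $N_1+N_2$. It annihilates $(\phi^1,\phi^2)$, so some section $\psi$ is not in its image. For $t\in\mathbb C$ put
\[
\phi^{[t]}=\sum_{a=1}^r\phi^aE_a+t\psi E_{12}.
\]
These fields are principal nilpotent away from the $Z_a$. They have the same graded pair, and so the same vortex points. A transformation $g_*$ with $\its Q(g_*\phi^{[0]})<\frac18\delta|\Sigma|$ has the same property for $\phi^{[t]}$ when $|t|<t_0$, for some $t_0>0$. By Lemma \ref{le6}, the number \eqref{lam0} does not depend on $t$. So for each $\lambda>\lambda_0$ and each $|t|<t_0$ we have a solution in the class of $(A,\phi^{[t]})$.

Suppose that $g$ carries $(A,\phi^{[t]})$ to $(A,\phi^{[t']})$. Then $g$ is holomorphic and preserves the canonical Borel reduction. Its diagonal part fixes every $\phi^a$, so it is trivial. Thus $g=\re^\xi$, with $\xi$ holomorphic and $\fg_{>0}$-valued. Comparing the $E_{12}$-components gives $(t'-t)\psi=\xi^1\phi^2-\xi^2\phi^1$, whence $t=t'$. A generically principal pair of the form \eqref{ansatz} is isomorphic to its graded pair, which in our family happens only for $t=0$. The solutions with $0<|t|<t_0$ prove part 1.

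For part 2, apply Theorem \ref{th1} to $A=0$ and
\[
\phi(z)=\begin{pmatrix}0&z&1\\0&0&z\\0&0&0\end{pmatrix}.
\]
In the gauge \eqref{iwa}, $\phi_\lambda$ is conjugate to $\phi$ by an upper triangular matrix. Its entries $\phi_{12}$ and $\phi_{23}$ are nonzero for $z\ne0$, and $\phi_{13}(0)\ne0$. Hence $\Tr(\phi_\lambda^\dagger\phi_\lambda^2)=\phi_{12}\phi_{23}\overline{\phi_{13}}$ is nonzero for small $z\ne0$. $\square$

\medskip
{\bf Proof of Corollary \ref{co2}.} If $\vac\vac^\dagger=\rho^2\mathbf 1$, then $(H,\xi)=\rho^2\Tr\xi$. So $H$ is central, and $\rho$ is fixed by the condition $H=\mathbf 1$. Thus $V=V_1$, $L=G^c$, and $\vac$ has trivial stabilizer. Only the second condition in \eqref{infty} needs to be checked.

For $G'=SU(N)$, let $X(z)$ be an $N\times N$ submatrix of $\phi$ whose determinant has degree $d$. By Cramer's rule, $X^{-1}\phi$ tends at infinity to a matrix $Y$ of rank $N$. We take $l=\rho(YY^\dagger)^{-1/2}X^{-1}$.

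In the other cases let $z=\zeta^{-2}$ and $X=\zeta^j\phi$. Then $J^{-1}X^TJX\to\mathbf 1$. Let $Y$ be the square root of this matrix given by the binomial series. It satisfies $Y^TJ=JY$, so $YX^{-1}$ preserves $J$. We take $l=\rho\zeta^jYX^{-1}$, for which $l\phi=\rho Y\to\rho\mathbf 1$. In the orthogonal case, if $\det(YX^{-1})=-1$, we multiply $l$ on the left by a fixed reflection.

Theorem \ref{th3} now gives the solution. By \eqref{quant} its energy is
\[
\rho^2\int\Tr B^0=-\rho^2\int\Delta\ln|\det g_*| .
\]
For the original moduli matrix $\phi$, the function $|\det g_*|^2\det(\phi\phi^\dagger)$ is smooth and positive at $\zeta=0$. By the Cauchy--Binet formula, so is $|z|^{-2d}\det(\phi\phi^\dagger)$. The divergence theorem gives the value $2\pi\rho^2d$. $\square$

\medskip
Several questions remain open. We have not addressed uniqueness within a class, levels of opposite sign, or general planar data for vacua with an unbroken gauge symmetry. Proposition \ref{pr3} concerns minimizers only, and it does not exclude other solutions for unstable pairs. It would also be of interest to know whether the mountain-pass solution of \cite{hata} has a counterpart in every class covered by Theorem \ref{th1}(i) on a torus with nonempty vortex sets.

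\end{document}
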